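\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\boldsymbol B}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\RR}{\mathcal R}
\newcommand{\Fb}{\overline F}
\newcommand{\fb}{\overline f}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\left\langle #1,\,#2\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Serrin's problem and the Anzellotti pairing]
{Serrin's semicontinuity problem and the Anzellotti pairing}
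\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the nonnegative, locally bounded Borel integrands $f$ for which the scalar functional $\int f(x,u,\nabla u)\,dx$ is lower semicontinuous with respect to the $L^1_\loc$ convergence. We also prove that its relaxation is, on $L^\infty_\loc$, a countable supremum of nonlinear Anzellotti pairings. No convexity, coercivity, continuity or growth is assumed. The main tool is an existence theorem for calibrations. A smooth example with linear growth shows that the pairings cannot be replaced by the usual integral formula on $BV$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in the Calculus of Variations, going back to Serrin \cite{Ser}, is to determine the integrands $f\geq0$ for which
\begin{equation}\label{f:F}
F(u,A):=\int_A f(x,u,\nabla u)\,dx
\end{equation}
is lower semicontinuous when Sobolev functions converge in $L^1_\loc$, with no bound on their gradients. Here $A$ ranges over the open subsets of an open set $\Omega\subseteq\R^N$, and $u$ is scalar. The companion question is to compute, for a fixed $p\in[1,\infty]$, the relaxed functional
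\begin{equation}\label{f:rel}
\Fb(u,A):=\inf\Big\{\liminf_{n\to\infty}F(u_n,A)\colon
u_n\in W^{1,p}_\loc(A),\ u_n\to u\text{ in }L^1_\loc(A)\Big\}.
\end{equation}

By an example of Aronszajn (see \cite{DM}), it is not enough that $f(x,t,\xi)$ be continuous and convex in $\xi$. Serrin showed that it suffices to add coercivity, or strict convexity, or smoothness. The last alternative has been weakened to Lipschitz \cite{GM}, Sobolev \cite{GMM} and $BV$ \cite{DFV} dependence on $x$. De Cicco and Leoni \cite{DL} based the theory on suprema of affine integrands $a(x,t)+\bb(x,t)\cdot\xi$ with $\Div_x\bb\in L^1$. Measurable dependence on $t$ is treated in \cite{DBD,Amb}. Representation formulas for $\Fb$ on $BV$ are known under various coercivity or regularity assumptions (see \cite{DM,FL,Mag,ADF,RS}), and abstract representation theorems on Sobolev spaces under growth conditions (see \cite{BuDM}).

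For convex integrands independent of $u$ the functional is convex, and more is known. Gavioli \cite{Gav} gave necessary and sufficient conditions for semicontinuity, and Bouchitt\'e and Dal Maso \cite{BDM} computed the relaxation by duality in the case of linear growth. To our knowledge, neither question has been answered for general integrands depending on both $x$ and $u$, even for continuous ones with linear growth.

The starting point of this paper is a result of Crasta and De Cicco \cite{CD}. They proved that the nonlinear version $(\bb(\cdot,u),Du)$ of the pairing of Anzellotti \cite{Anz} is the relaxation of $\bb(x,u)\cdot\nabla u$ when $\Div_x\bb$ is a sufficiently summable function. Fields with measure divergence are considered in \cite{CDM}. We prove a converse: \emph{every relaxed functional is a supremum of pairings}. This answers both questions for all locally bounded Borel integrands.

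More precisely, to a pair $P=(\B,G)$, formed by a vector field $\B(x,t)$ and a function $G(x,t)$, we associate the distribution
\begin{equation}\label{f:pair}
\mu_P(u):=\Div[\B(\cdot,u)]+G(\cdot,u).
\end{equation}
The pairing of \cite{CD} corresponds to $\partial_t\B=\bb$ and $G=-\Div_x\B$. Our fields are only subject to a one-sided bound on the divergence (see Definition~\ref{d:adm}). In Theorem~\ref{t:main} we find a sequence $(P_k)$, depending only on $f$ and $p$, such that
\begin{equation}\label{f:intro1}
\Fb(u,\cdot)=\bigvee_{k}\mu_{P_k}(u)^+
\qquad\text{for every }u\in L^\infty_\loc(\Omega).
\end{equation}
In particular, $\Fb(u,\cdot)$ is always a measure. The function $u$ need not belong to $BV$, as is natural for degenerate problems (see \cite{CDS}).

Each pairing has an explicit integrand $f_P(x,t,\xi)$, which equals $G+\Div_x\B+\partial_t\B\cdot\xi$ when $\B$ is smooth. Thus $f_P$ is a null Lagrangian plus a term of order zero. In Theorem~\ref{t:serrin} we prove that $F$ is lower semicontinuous if and only if, for a suitable sequence of pairs,
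\begin{equation}\label{f:intro2}
f=\sup_k f_{P_k},
\end{equation}
up to a modification of $f$ that does not affect the functional. On Lipschitz functions, and on $W^{1,p}$ when $f$ has at most $p$-growth, the pairs range over a class that does not depend on $f$. In the case of linear growth the essential requirements are that $\B$ be Lipschitz in $t$ and that $\Div_x\B$ be bounded above by a locally summable function of $x$. In the remaining cases the Lavrentiev phenomenon may occur, and one must also require that the pairings lie below $F$ on all of $W^{1,p}_\loc$.

\smallskip
The paper is organized as follows. Sections~\ref{s:prelim} and~\ref{s:ass} contain the notation and the assumptions. In Section~\ref{s:repr} we compute the density of $\mu_P$. We also show that, for Carath\'eodory integrands, the pairs lying below $F$ are described by a Hamilton--Jacobi inequality.

Section~\ref{s:cal} is the core of the paper. There we prove that the minimum problem for an arbitrary locally bounded Borel integrand has an exact calibration. The passage to subgraphs and the coarea formula are well-known tools in scalar problems (see \cite{DM,ABD,PCBC}), and the use of the Hahn--Banach theorem to produce calibrations goes back to \cite{Fed}. The closest results are the duality theorem of Bouchitt\'e and Fragal\`a \cite{BF}, for coercive lower semicontinuous integrands convex in $\xi$, and the absence of a gap for occupation measures proved by Korda and R\'\i os-Zertuche \cite{KR}, again under convexity in $\xi$. Here we dualize instead an inequality for gluing finitely many functions (Lemma~\ref{l:glue}). Its error term does not depend on the number of functions, and $f$ is never regularized.

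Formulas \eqref{f:intro1} and \eqref{f:intro2} are proved in Sections~\ref{s:relax} and~\ref{s:lsc}. Finally, in Section~\ref{s:BV} we consider linear growth, and we obtain the bulk and jump densities of $\Fb$ on $BV$. For the Cantor part nothing similar is possible: we construct a smooth, strictly convex, coercive integrand whose relaxation has no Cantor density of the form $h(x,\widetilde u,\nu_u)$.

\section{Preliminaries}\label{s:prelim}

We follow the notation of \cite{AFP} for measures and $BV$ functions. We write $|E|$ for the Lebesgue measure of $E$, $\omega_d$ for the volume of the unit ball of $\R^d$, and $T_Mt:=\max\{-M,\min\{t,M\}\}$. Given a function $v$, we set $\chi_v(x,t):=1$ if $t<v(x)$, and $\chi_v(x,t):=0$ otherwise.

\subsection{Sobolev functions}
The space $W^{1,p}_\loc$ is stable under $\max$ and $\min$, and $\nabla v=\nabla w$ a.e.\ on $\{v=w\}$. We use the following Lusin property (see \cite[\S6.6.3]{EG}). If $1\le q<\infty$ and $v\in W^{1,q}(\R^N)$, then there are $v_j\in C^1(\R^N)$ such that
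\begin{equation}\label{f:lusin}
|\{v_j\ne v\}|\to0,\qquad \|v_j-v\|_{W^{1,q}}\to0 .
\end{equation}
Two Borel integrands are \emph{equivalent}, in symbols $f\simeq g$, if $f(x,v,\nabla v)=g(x,v,\nabla v)$ a.e.\ in $\Omega$ for every $v\in C^1(\R^N)$. By \eqref{f:lusin}, an equality or an inequality between integrands that holds along all $C^1$ functions holds along all $W^{1,1}_\loc$ functions.

\subsection{Measures}
Let $T$ be a distribution on an open set $A$, and assume that
\begin{equation}\label{f:plus}
S:=\sup\{\ps T\varphi\colon \varphi\in C_c^\infty(A),\ 0\le\varphi\le1\}<\infty .
\end{equation}
If $|\varphi|\le\zeta\le1$ with $\zeta\in C_c^\infty(A)$, then $\ps T\varphi\le 2S-\ps T\zeta$. Hence $T$ is a Radon measure on $A$, and $S=T^+(A)$. The symbol $\bigvee$ denotes the least upper bound of measures.

We fix a mollifier $\rho(y)=\varrho(|y|)\in C_c^\infty(B_1)$ with $\varrho$ nonincreasing, and we set $\rho_{x,r}(y):=r^{-N}\rho((y-x)/r)$. For a Radon measure $T$ we have $\ps T{\rho_{x,r}}=r^{-N}\int_0^1T(B_{rs}(x))|\varrho'(s)|\,ds$. Therefore, for $d\in\{N-1,N\}$ and $\theta\in\R$,
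\begin{equation}\label{f:kernel}
\lim_{r\downarrow0}\frac{T(B_r(x))}{\omega_dr^d}=\theta
\quad\Longrightarrow\quad
\lim_{r\downarrow0}r^{N-d}\ps T{\rho_{x,r}}=c_d\,\theta,
\end{equation}
where $c_d:=\omega_d\int_0^1s^d|\varrho'(s)|\,ds$. Notice that $c_N=1$.

\section{Assumptions on the integrand and on the vector fields}\label{s:ass}

Throughout the paper $p\in[1,\infty]$ is fixed, $F$ and $\Fb$ are defined by \eqref{f:F} and \eqref{f:rel}, and
\begin{itemize}
\item[(H)] $f\colon\Omega\times\R\times\R^N\to[0,\infty)$ is a Borel function, bounded on compact sets.
\end{itemize}
The following condition is assumed only where explicitly stated.
\begin{itemize}
\item[(G)] Either $p=\infty$, or for every compact $K\subset\Omega\times\R$ there is $C_K$ such that $f(x,t,\xi)\le C_K(1+|\xi|^p)$ on $K\times\R^N$.
\end{itemize}

\begin{definition}\label{d:adm}
A pair $P=(\B,G)$ of Borel maps $\B\colon\Omega\times\R\to\R^N$ and $G\colon\Omega\times\R\to\R$ is \emph{admissible} if there are $\gamma\in L^1_\loc(\Omega)$ and a nondecreasing $\psi\colon[0,\infty)\to[0,\infty)$ such that:
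\begin{itemize}
\item[(i)] for a.e.\ $x$, the map $\B(x,\cdot)$ is locally absolutely continuous, and $\bb:=\partial_t\B$ satisfies $|\B(x,0)|+\int_\R|\bb(x,t)|\,dt\le\gamma(x)$;
\item[(ii)] $\Div_x\B+\bb\cdot\xi\le\gamma+\psi(|\xi|)$ in $\mathcal D'(\Omega\times\R)$, for every $\xi\in\R^N$;
\item[(iii)] for a.e.\ $x$, the function $G(x,\cdot)$ is continuous and $|G(x,\cdot)|\le\gamma(x)$.
\end{itemize}
The pair is \emph{$p$-admissible} if, in addition, $p=\infty$ or one can take $\psi(r)=Cr^p$.
\end{definition}

By (ii), $\Div_x\B$ is a Radon measure with nonpositive singular part. For $\psi(r)=Cr$, condition (ii) says that $|\bb|\le C$ and $\Div_x\B\le\gamma$.

The \emph{pairing} $\mu_P(u)$ in \eqref{f:pair} is defined for every $u\in L^1_\loc(\Omega)$. By (i), (iii) and dominated convergence, for every $\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{f:cont}
u\mapsto\ps{\mu_P(u)}\varphi\quad\text{is continuous on }L^1_\loc(\Omega).
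\end{equation}
If $\B$ satisfies (i), $v$ is smooth and $\Phi\in C_c^\infty(\Omega\times\R)$, the change of variables $t=v(x)+s$ gives
\begin{equation}\label{f:slice}
\int_\R\ps{\Div[\B(\cdot,v+s)]}{\Phi(\cdot,v+s)}ds
=\ps{\Div_x\B+\bb\cdot\nabla v}\Phi .
\end{equation}

\begin{definition}
An admissible pair $P$ is a \emph{minorant} of $F$ if
\begin{equation}\label{f:minor}
\ps{\mu_P(v)}\varphi\le\int_\Omega\varphi\,f(x,v,\nabla v)\,dx
\qquad\forall v\in W^{1,p}_\loc(\Omega),\quad 0\le\varphi\in C_c^\infty(\Omega).
\end{equation}
\end{definition}

\section{Integral representation of the pairing}\label{s:repr}

The integrand of an admissible pair is defined by
\begin{equation}\label{f:fP}
f_P(x,t,\xi):=G(x,t)+\limsup_{r\downarrow0}
\Big(-\int\B\big(y,t+\xi\cdot(y-x)\big)\cdot\nabla\rho_{x,r}(y)\,dy\Big).
\end{equation}
The integral is continuous in $(x,t,\xi,r)$, so $f_P$ is a Borel function with values in $[-\infty,\infty]$. These averages play the role of the cylindrical averages in \cite{CD}.

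\begin{proposition}[Density of the pairing]\label{p:dens}
Let $P$ be admissible and let $v$ be locally Lipschitz in $\Omega$. Then $\mu_P(v)$ is a Radon measure, $\mu_P(v)\le(2\gamma+\psi(|\nabla v|))\LL^N$, and its absolutely continuous part is $f_P(x,v,\nabla v)\LL^N$.

If $P$ is $p$-admissible, then for every $v\in W^{1,p}_\loc(\Omega)$ and $0\le\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{f:chain}
\ps{\mu_P(v)}\varphi\le\int_\Omega\varphi\,f_P^+(x,v,\nabla v)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Set $D_v:=\Div[\B(\cdot,v)]$, and let $\B_\eps$ be a mollification of $\B$ in $x$ and in $t$. It satisfies (ii) pointwise, with $\gamma$ replaced by its mollification $\gamma_\eps$. By the chain rule, $\Div[\B_\eps(\cdot,v)]\le\gamma_\eps+\psi(|\nabla v|)$. By (i), the map $x\mapsto\B(x,\cdot)$ is locally Bochner integrable with values in the separable space $C([-\infty,\infty];\R^N)$. Hence $\sup_t|\B_\eps-\B|\to0$ in $L^1_\loc(\Omega)$, and
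\begin{equation}\label{f:Dv}
D_v\le(\gamma+\psi(|\nabla v|))\,\LL^N .
\end{equation}
In particular, $D_v$ is a Radon measure.

Let $x_0$ be a differentiability point of $v$ and a Lebesgue point of $\gamma$, at which $D_v(B_r)/|B_r|$ has a finite limit $\theta$. Almost every point has these properties; all balls are centered at $x_0$. Let $\ell$ be the affine function tangent to $v$ at $x_0$, and let $L$ be a Lipschitz constant of $v$ near $x_0$. Fix $\delta\in(0,1/2)$ and set $R:=(1+2\delta)r$. For small $r$ we have $|v-\ell|\le\delta r$ on $B_{2r}$.

Let $(v_1,v_2)$ be either $(v,\ell)$ or $(\ell,v)$. Put $w:=\zeta v_2+(1-\zeta)v_1$, where $0\le\zeta\le1$, $\zeta=1$ on $B_r$, $\zeta=0$ outside $B_{(1+\delta)r}$ and $|\nabla\zeta|\le1/(\delta r)$. Then $|\nabla w|\le L+1$ in $B_{2r}$. Since $\B(\cdot,w)-\B(\cdot,v_1)$ has compact support in $B_R$, by \eqref{f:Dv} we get
\[
D_{v_1}(B_R)=D_w(B_R)\le D_{v_2}(B_r)+\int_{B_R\setminus B_r}(\gamma+\psi(L+1))\,dx .
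\]
Divide by $|B_r|$, and let first $r\to0$ and then $\delta\to0$. The two choices of $(v_1,v_2)$ give $D_\ell(B_r)/|B_r|\to\theta$. By \eqref{f:kernel}, the $\limsup$ in \eqref{f:fP} at $(x_0,v(x_0),\nabla v(x_0))$ equals $\theta$. This proves the first part. As the singular part of $\mu_P(v)$ is nonpositive, it also proves \eqref{f:chain} for $p=\infty$.

Let $p<\infty$. After a cut-off we may assume $v\in W^{1,p}(\R^N)$. Take $v_j$ as in \eqref{f:lusin} with $q=p$. By the first part,
\[
\ps{\mu_P(v_j)}\varphi\le\int_{\{v_j=v\}}\varphi f_P^+(x,v,\nabla v)\,dx
+\int_{\{v_j\ne v\}}\varphi\,(2\gamma+C|\nabla v_j|^p)\,dx .
\]
The last integral tends to $0$, and \eqref{f:chain} follows from \eqref{f:cont}.
\end{proof}

We denote by $f^*$ the Fenchel conjugate of $f$ with respect to $\xi$.

\begin{proposition}[Hamilton--Jacobi inequality]\label{p:HJ}
Assume that $f(x,\cdot,\cdot)$ is continuous for a.e.\ $x$. A $p$-admissible pair is a minorant of $F$ if and only if
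\begin{equation}\label{f:HJ}
\Div_x\B+G+f^*(x,t,\partial_t\B)\le0\qquad\text{as measures in }\Omega\times\R.
\end{equation}
\end{proposition}

\begin{proof}
Let $a$ be the density of the absolutely continuous part of $\Div_x\B$. The singular part is nonpositive, so \eqref{f:HJ} means that $a+G+\bb\cdot\xi\le f(\cdot,\cdot,\xi)$ a.e., for every $\xi\in\mathbb Q^N$. For a minorant, this follows from \eqref{f:slice} with $v(x)=\xi\cdot x$.

Conversely, assume \eqref{f:HJ}. For smooth $v$, use \eqref{f:slice} with $\Phi(x,t)=\varphi(x)\zeta(t-v(x))$, and let $\zeta\geq0$ concentrate to the Dirac mass at $0$. This gives the inequality in \eqref{f:minor} for smooth $v$, and then for $v\in C^1$ by mollification. By Proposition~\ref{p:dens}, $f_P\le f$ along $C^1$ functions, hence along Sobolev functions. We conclude by \eqref{f:chain}.
\end{proof}

\section{Existence of calibrations}\label{s:cal}

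In this section we fix a nonempty open set $A\Subset\Omega$ and $M>0$, and we set
\[
Q:=A\times(-M,M),\qquad
\mathcal U:=\{v\in W^{1,p}_\loc(A)\colon|v|\le M\},\qquad
m:=\inf_{v\in\mathcal U}F(v,A).
\]
By (H), $m$ is finite. We denote by $\mathcal S$ the space of restrictions to $\overline A$ of functions in $C^\infty(\R^N)$.

\begin{lemma}[Gluing inequality]\label{l:glue}
Let $\psi$ be nondecreasing, with $f(x,t,\xi)\le\psi(|\xi|)$ for $x\in A$ and $|t|\le M$. Let $v_1,\dots,v_n\in\mathcal U$, and let $\varphi_1,\dots,\varphi_n\in\mathcal S$ be nonnegative with $\sum_i\varphi_i=1$. Set
\[
Z(x,t):=\sum_i\chi_{v_i}(x,t)\,\nabla\varphi_i(x).
\]
Then for every $\eps\in(0,\frac1{2M})$ there is $v\in\mathcal U$ such that
\begin{gather}
\min\{v_i(x)\colon\varphi_i(x)>0\}\le v(x)\le\max\{v_i(x)\colon\varphi_i(x)>0\}\quad\text{a.e.\ in }A,\label{f:between}\\
(1-2M\eps)F(v,A)\le\sum_i\int_A\varphi_i f(x,v_i,\nabla v_i)\,dx+\eps\int_Q\psi\Big(\frac{|Z|}\eps\Big)dx\,dt .\label{f:glue}
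\end{gather}
\end{lemma}

\begin{proof}
Fix Borel representatives with $|v_i|\le M$, and let
\[
W(x,t):=\sum_i\varphi_i(x)\chi_{v_i}(x,t)-\eps t .
\]
For $s\in\R$ and $S\subseteq\{1,\dots,n\}$, possibly empty, define
\[
g_{S,s}:=\frac1\eps\Big(\sum_{i\in S}\varphi_i-s\Big),\qquad
u_s:=\max_S\ \min\big(\{g_{S,s}\}\cup\{v_i\colon i\in S\}\big).
\]
Then $u_s\in W^{1,p}_\loc(A)$. Since the $\varphi_i$ are nonnegative,
\begin{equation}\label{f:level}
t<u_s(x)\iff W(x,t)>s .
\end{equation}
For $t_1<t_2$ the set $\{s\colon t_1<u_s(x)\le t_2\}$ thus has length $W(x,t_1)-W(x,t_2)$. In other words, the image of $\LL^1$ under $s\mapsto u_s(x)$ is
\begin{equation}\label{f:push}
\sum_i\varphi_i(x)\,\delta_{v_i(x)}+\eps\LL^1 .
\end{equation}

Let $s\in J:=(M\eps,1-M\eps)$. If $t$ is smaller than the minimum in \eqref{f:between}, then $W(x,t)=1-\eps t>s$. If $t$ equals the maximum, then $W(x,t)=-\eps t<s$. By \eqref{f:level}, $u_s$ satisfies \eqref{f:between}, and so $u_s\in\mathcal U$.

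Define $H(x,t):=f(x,v_i(x),\nabla v_i(x))$ if $t=v_i(x)$ for some $i$, and $H(x,t):=\psi(|Z(x,t)|/\eps)$ otherwise. For a.e.\ $x$ the choice of $i$ is irrelevant. We claim that, for every $s\in J$,
\begin{equation}\label{f:fH}
f(x,u_s,\nabla u_s)\le H(x,u_s)\qquad\text{a.e.\ in }A.
\end{equation}
Equality holds a.e.\ on $\{u_s=v_i\}$. If $u_s(x)$ differs from all the $v_i(x)$, then $W(x,\cdot)$ is continuous at $u_s(x)$, so that $W(x,u_s(x))=s$. This means that $u_s(x)=g_{S,s}(x)$ with $S=\{i\colon v_i(x)>u_s(x)\}$. At almost all such points $\nabla u_s=\nabla g_{S,s}=Z(x,u_s)/\eps$, and the claim follows.

By \eqref{f:push} and Fubini's theorem, $\int_J\int_AH(x,u_s)\,dx\,ds$ does not exceed the right-hand side of \eqref{f:glue}. Since $|J|=1-2M\eps$, by \eqref{f:fH} we can take $v=u_s$ for a suitable $s\in J$.
\end{proof}

\begin{theorem}[Existence of calibrations]\label{t:cal}
There is a field $\B$, with $\partial_t\B=0$ outside $Q$, such that $(\B,0)$ is admissible and, for every $v\in\mathcal U$ (extended arbitrarily to $\Omega$) and $\varphi\in C_c^\infty(\Omega)$,
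\begin{align}
\ps{\Div[\B(\cdot,v)]}\varphi&\le\int_A\varphi\,f(x,v,\nabla v)\,dx&&\text{if }\varphi\ge0,\label{f:cal1}\\
\ps{\Div[\B(\cdot,v)]}\varphi&=m&&\text{if }\varphi=1\text{ on }A.\label{f:cal2}
\end{align}
If {\rm(G)} holds, then $(\B,0)$ can be chosen $p$-admissible.
\end{theorem}

\begin{proof}
\textbf{Step 1: a norm for the gluing error.}
There are $C_0>0$ and a convex increasing $\Psi\colon[0,\infty)\to[0,\infty)$, with $\Psi(0)=0$, such that
\[
f(x,t,\xi)\le C_0+\Psi(|\xi|)\qquad\text{for }x\in A,\ |t|\le M .
\]
Indeed, if $a_j>0$ bounds $f$ on this set for $|\xi|\le j$, take $C_0=a_1$ and $\Psi(r)=\sum_{j\ge1}a_{j+1}(r-j+1)^+$. If (G) holds and $p<\infty$, we take instead $\Psi(r)=C_0r^p$ with $C_0$ large. On $X:=L^\infty(Q;\R^N)$ consider the Luxemburg norm
\[
\|Y\|_\Psi:=\inf\Big\{\eps>0\colon\int_Q\Psi(|Y|/\eps)\,dx\,dt\le1\Big\}.
\]
Set $C_1:=2Mm+C_0|Q|+1$. For all $v_i$, $\varphi_i$ as in Lemma~\ref{l:glue},
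\begin{equation}\label{f:key}
m\le\sum_i\int_A\varphi_if(x,v_i,\nabla v_i)\,dx+C_1\Big\|\sum_i\chi_{v_i}\nabla\varphi_i\Big\|_\Psi .
\end{equation}
To see this, let $e$ denote the first sum and let $\eps>\|Z\|_\Psi$. Then $(1-2M\eps)m\le e+\eps(C_0|Q|+1)$. This follows from \eqref{f:glue} if $2M\eps<1$, and is trivial otherwise. Now let $\eps\downarrow\|Z\|_\Psi$.

\smallskip
\textbf{Step 2: duality.}
For $(\varphi,Y)\in\mathcal S\times X$ define
\[
q(\varphi,Y):=\inf\Big\{\sum_i\int_A\varphi_if(x,v_i,\nabla v_i)\,dx-sm
+C_1\Big\|Y-\sum_i\chi_{v_i}\nabla\varphi_i\Big\|_\Psi\Big\}.
\]
The infimum is taken over all $s\ge0$ and all finite, possibly empty, families $v_i\in\mathcal U$, $0\le\varphi_i\in\mathcal S$, with $\sum_i\varphi_i=\varphi+s$.

Taking $s$ large and the single function $v_1=-M$, we see that $q<+\infty$. The function $q$ is positively homogeneous, and it is subadditive because two families can be joined. Moreover $q(0,0)=0$: if $s>0$, apply \eqref{f:key} to the functions $\varphi_i/s$, while if $s=0$ all the $\varphi_i$ vanish. By subadditivity, $q>-\infty$ everywhere.

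The Hahn--Banach theorem gives linear functionals $\lambda$ on $\mathcal S$ and $\Lambda$ on $X$ with $\lambda(\varphi)-\Lambda(Y)\le q(\varphi,Y)$. The empty family gives $q(0,Y)\le C_1\|Y\|_\Psi$ and $q(-1,0)\le-m$. Hence
\begin{equation}\label{f:Lam}
|\Lambda(Y)|\le C_1\|Y\|_\Psi,\qquad\lambda(1)\ge m .
\end{equation}
A family with one element gives
\begin{equation}\label{f:lam}
\lambda(\varphi)-\Lambda(\chi_v\nabla\varphi)\le\int_A\varphi f(x,v,\nabla v)\,dx
\qquad\forall v\in\mathcal U,\quad0\le\varphi\in\mathcal S .
\end{equation}
Choosing $\varphi=1$ we conclude that $\lambda(1)=m$.

\smallskip
\textbf{Step 3: the field.}
We have $\|Y\|_\Psi\le C\|Y\|_\infty$. Moreover $\|Y_j\|_\Psi\to0$ whenever $|Y_j|\le1$ and $|\{Y_j\neq0\}|\to0$. By \eqref{f:Lam} and the Radon--Nikod\'ym theorem, there is $\bb\in L^1(Q;\R^N)$ with $\Lambda(Y)=\int_Q\bb\cdot Y$ for all $Y\in X$. We extend $\bb$ by zero.

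Taking $v=-M$ in \eqref{f:lam}, we see that $\varphi\mapsto\int_A\varphi f(x,-M,0)\,dx-\lambda(\varphi)$ is a positive functional on $\mathcal S$. Hence $\lambda$ is a finite signed measure on $\overline A$. The field
\[
\B_0(x):=\frac1{N\omega_N}\int\frac{x-y}{|x-y|^N}\,d\lambda(y)
\]
belongs to $L^1_\loc(\R^N;\R^N)$, and $\Div\B_0=\lambda$. Define
\[
\B(x,t):=\B_0(x)+\int_{-M}^t\bb(x,s)\,ds .
\]
Then (i) holds, and $\ps{\Div[\B(\cdot,v)]}\varphi=\lambda(\varphi)-\Lambda(\chi_v\nabla\varphi)$ for $v\in\mathcal U$. This proves \eqref{f:cal1} and \eqref{f:cal2}.

\smallskip
\textbf{Step 4: admissibility.}
Let $\ell(x)=s+\xi\cdot x$. Since $\B(x,\ell)=\B(x,T_M\ell)$, by \eqref{f:cal1} we have $\Div[\B(\cdot,\ell)]\le C_0+\Psi(|\xi|)$ in $\Omega$. By \eqref{f:slice}, condition (ii) holds with $\psi=\Psi$ and any $\gamma\geq C_0$.
\end{proof}

\begin{remark}
If $v$ is a minimizer, the two measures in \eqref{f:cal1} have the same total mass, so they coincide.

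Dirichlet conditions can also be imposed. Let $A$ be Lipschitz, and replace $\mathcal U$ by the class of those $v\in\mathcal U\cap W^{1,p}(A)$ having the same trace as a given $v_0\in\mathcal U\cap W^{1,p}(A)$ of finite energy. By \eqref{f:between}, the construction in Lemma~\ref{l:glue} preserves this class. Steps 1--3, with $\chi_v-\chi_{v_0}$ in place of $\chi_v$ and $v_0$ in place of the constant function $-M$, give a field satisfying (i), \eqref{f:cal1} and \eqref{f:cal2}.
\end{remark}

\section{Relaxed functional as a supremum of pairings}\label{s:relax}

We first apply Theorem~\ref{t:cal} to a penalized integrand.

\begin{lemma}\label{l:pen}
Let $u\in L^\infty_\loc(\Omega)$, let $A\Subset\Omega$ be open, and let $0\le\alpha<\Fb(u,A)$. There is a minorant $P$ of $F$, which is $p$-admissible if {\rm(G)} holds, such that $\ps{\mu_P(u)}\varphi\ge\alpha$ for every $\varphi\in C_c^\infty(\Omega)$ equal to $1$ on $A$.
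\end{lemma}

\begin{proof}
Fix a locally bounded Borel representative of $u$, and let $M:=1+\sup_A|u|$. By \eqref{f:rel} there is $\delta>0$ such that $F(v,A)\ge\alpha$ whenever $v\in W^{1,p}_\loc(A)$ and $\|v-u\|_{L^1(A)}<\delta$. Set $\kappa:=\alpha/\delta$. The integrand $f(x,t,\xi)+\kappa|t-u(x)|$ satisfies (H), and it satisfies (G) if $f$ does. The corresponding infimum $m$ is at least $\alpha$. Let $\B$ be the field given by Theorem~\ref{t:cal} for this integrand.

Let $C$ bound $f(x,\pm M,0)$ on $A$. Define $G(x,t):=-(\kappa+C)|T_Mt-u(x)|$ for $x\in A$, and $G:=0$ elsewhere. If $v\in W^{1,p}_\loc(\Omega)$, then $|T_Mv-u|\ge1$ on $A\cap\{|v|\geq M\}$. Therefore
\[
f(x,T_Mv,\nabla T_Mv)+\kappa|T_Mv-u|\le f(x,v,\nabla v)-G(x,v)\qquad\text{a.e.\ in }A.
\]
Since $\B(\cdot,v)=\B(\cdot,T_Mv)$ and $f\ge0$, by \eqref{f:cal1} the pair $P=(\B,G)$ is a minorant of $F$.

Finally, $G(\cdot,u)=0$. If $\varphi=1$ on $A$, then $\B(x,t)\cdot\nabla\varphi(x)$ does not depend on $t$. Hence \eqref{f:cal2} gives $\ps{\mu_P(u)}\varphi=m\ge\alpha$.
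\end{proof}

\begin{theorem}[Representation of the relaxed functional]\label{t:main}
Let $f$ satisfy {\rm(H)}. There is a sequence $(P_k)$ of minorants of $F$, with $P_1=(0,0)$, such that for every $u\in L^\infty_\loc(\Omega)$ and every open set $A\subseteq\Omega$,
\begin{equation}\label{f:main}
\Fb(u,A)=\sup\Big\{\sum_{k=1}^n\ps{\mu_{P_k}(u)}{\varphi_k}\colon
n\geq1,\ 0\le\varphi_k\in C_c^\infty(A),\ \sum_{k=1}^n\varphi_k\le1\Big\}.
\end{equation}
The set function $\Fb(u,\cdot)$ is the restriction to open sets of a Borel measure $\RR_u$. On every open set on which $\RR_u$ is finite, the pairings $\mu_{P_k}(u)$ are Radon measures and $\RR_u=\bigvee_k\mu_{P_k}(u)^+$. If {\rm(G)} holds, the pairs $P_k$ can be chosen $p$-admissible.
\end{theorem}

\begin{proof}
\textbf{Step 1: choice of the sequence.}
Let $\mathcal P$ be the family of all minorants, or of all $p$-admissible minorants if (G) holds. Fix a countable set $\mathcal C\subset C_c^\infty(\Omega;[0,1])$ with the following property: for all open sets $A'\Subset A\subseteq\Omega$, some $\varphi\in\mathcal C$ is supported in $A$ and equals $1$ on $A'$.

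On a separable metric space, the supremum of a family of continuous functions is the supremum of a countable subfamily. By \eqref{f:cont}, there is thus a sequence $(P_k)\subset\mathcal P$, with $P_1=(0,0)$, such that
\begin{equation}\label{f:lind}
\sup_k\ps{\mu_{P_k}(u)}\varphi=\sup_{P\in\mathcal P}\ps{\mu_P(u)}\varphi
\qquad\forall u\in L^1_\loc(\Omega),\ \varphi\in\mathcal C .
\end{equation}

\textbf{Step 2: the measure.}
Fix $u\in L^\infty_\loc(\Omega)$, and denote by $\RR_u(A)$ the right-hand side of \eqref{f:main}. This set function is increasing, inner regular, and superadditive on disjoint open sets. It is subadditive, as one sees by multiplying the $\varphi_k$ by a partition of unity. By the De Giorgi--Letta criterion \cite[Theorem~1.53]{AFP}, it extends to an outer regular Borel measure.

If $\RR_u(A)<\infty$, each $\mu_{P_k}(u)$ satisfies \eqref{f:plus}. So it is a Radon measure on $A$, and $\mu_{P_k}(u)^+\le\RR_u$ there. The inequality $\RR_u\le\bigvee_k\mu_{P_k}(u)^+$ is clear from the definition.

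Next we show that
\begin{equation}\label{f:sand}
\Fb(u,A')\le\RR_u(A)\le\Fb(u,A)\qquad\text{for all open sets }A'\Subset A\subseteq\Omega .
\end{equation}
The first inequality follows from Lemma~\ref{l:pen} and \eqref{f:lind}. For the second, let $u_j\in W^{1,p}_\loc(A)$ converge to $u$ in $L^1_\loc(A)$, and let $\varphi_k$ be as in \eqref{f:main}. After a cut-off away from the supports of the $\varphi_k$, we can apply \eqref{f:minor} and obtain $\sum_k\ps{\mu_{P_k}(u_j)}{\varphi_k}\le F(u_j,A)$. We pass to the limit by \eqref{f:cont}.

\smallskip
\textbf{Step 3: reaching the boundary of $A$.}
It remains to prove that $\Fb(u,A)\le\RR_u(A)$ when $\RR_u(A)<\infty$. Fix $\eta\in(0,1)$ and a continuous function $d\colon A\to[0,\infty)$ with compact sublevel sets. For $j\ge1$, choose $r_j\in(j,j+\frac12)$ and $\delta_j\in(0,\frac18)$ such that $\RR_u(\{|d-r_j|<2\delta_j\})\le\eta2^{-j}$. With $r_0:=-\infty$ and $\delta_0:=0$, set
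\[
A_j:=\{r_{j-1}-\delta_{j-1}<d<r_j+\delta_j\},\qquad O_j:=A_j\cap A_{j+1}.
\]
The sets $A_j\Subset A$ cover $A$, and only consecutive ones meet. Each $A_j$ is compactly contained in the set obtained by doubling $\delta_{j-1}$ and $\delta_j$. Hence, by \eqref{f:sand},
\[
\sum_j\Fb(u,A_j)\le\RR_u(A)+\eta .
\]

Let $\varphi_j\in C_c^\infty(A_j)$ be a partition of unity on $A$, and let $M_j:=1+\sup_{A_1\cup\dots\cup A_j}|u|$. Let $\psi_j$ be finite and nondecreasing, with $f\le\psi_j(|\xi|)$ for $x\in O_j$ and $|t|\le M_{j+1}$. Choose $\eps_j>0$ such that
\[
2M_{j+1}\eps_j\le\eta,\qquad2M_{j+1}\eps_j\,|O_j|\,\psi_j(0)\le\eta2^{-j}.
\]
If $u_n\to u$ in $L^1_\loc(A_j)$, then $T_{M_j}u_n\to u$ in $L^1(A_j)$. The truncation increases the energy by at most $C|\{|u_n|\ge M_j\}|$, which tends to $0$. So we can choose $v_j\in W^{1,p}_\loc(A_j)$, with $|v_j|\le M_j$, such that
\begin{gather*}
F(v_j,A_j)\le\Fb(u,A_j)+\eta2^{-j},\qquad\|v_j-u\|_{L^1(A_j)}\le\eta2^{-j},\\
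\eps_j\,\psi_j(\|\nabla\varphi_j\|_\infty/\eps_j)\,\|v_j-v_{j+1}\|_{L^1(O_j)}\le\eta2^{-j}.
\end{gather*}

Apply Lemma~\ref{l:glue} on $O_j$ to $v_j,v_{j+1}$ and $\varphi_j,\varphi_{j+1}$. Here $Z=(\chi_{v_j}-\chi_{v_{j+1}})\nabla\varphi_j$ vanishes outside a set of measure $\|v_j-v_{j+1}\|_{L^1(O_j)}$. We obtain $w_j$ with
\[
(1-\eta)F(w_j,O_j)\le F(v_j,O_j)+F(v_{j+1},O_j)+2\eta2^{-j}.
\]
Define $v:=w_j$ on $O_j$, and $v:=v_j$ on $A_j\setminus\bigcup_iO_i$. Near each point of the latter set we have $\varphi_j=1$, hence $v=v_j$ by \eqref{f:between}. Thus $v\in W^{1,p}_\loc(A)$. Again by \eqref{f:between}, $\|v-u\|_{L^1(A)}\le\eta$. Summing the estimates, we get $(1-\eta)F(v,A)\le\RR_u(A)+4\eta$. The conclusion follows as $\eta\to0$.
\end{proof}

\section{Characterization of the lower semicontinuity}\label{s:lsc}

From now on $P_k=(\B_k,G_k)$ is the sequence of Theorem~\ref{t:main}, chosen $p$-admissible if (G) holds. We define the Borel integrand
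\[
\fb:=\sup_kf_{P_k}\ge0 .
\]

\begin{theorem}[Integral representation on Sobolev functions]\label{t:sob}
For every open set $A\subseteq\Omega$ and every $u\in W^{1,1}_\loc(A)$,
\begin{equation}\label{f:sob}
\Fb(u,A)\ge\int_A\fb(x,u,\nabla u)\,dx .
\end{equation}
Equality holds if $u$ is locally Lipschitz in $\Omega$. Under {\rm(G)}, it holds for every $u\in W^{1,p}_\loc(\Omega)\cap L^\infty_\loc(\Omega)$.
\end{theorem}

\begin{proof}
If $u$ is locally Lipschitz, then $\RR_u$ is locally finite, and $\mu_{P_k}(u)^+=f_{P_k}^+(x,u,\nabla u)\LL^N$ by Proposition~\ref{p:dens}. Equality in \eqref{f:sob} then follows from Theorem~\ref{t:main}.

For a general $u$ we use a truncation argument in the spirit of \cite{Ser}. Let $u_n\in W^{1,p}_\loc(A)$ converge to $u$ in $L^1_\loc(A)$, and let $A'\Subset A$ be open. Let $E\subset A'$ be a compact set on which $u$ agrees with some $v\in C^1(\R^N)$, and let $U$ be open with $E\subset U\subseteq A'$. Choose $\delta_n\in(0,1]$ tending to $0$ so slowly that $|A'\cap\{|u_n-u|\ge\delta_n\}|\to0$. The functions
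\[
w_n:=\max\{v-\delta_n,\min\{u_n,v+\delta_n\}\}
\]
converge uniformly to $v$, and
\[
F(w_n,U)\le F(u_n,A)+C\,|U\cap\{|u_n-v|\ge\delta_n\}|,
\]
where $C$ depends only on $f$, $v$ and $A'$. Therefore
\[
\int_E\fb(x,u,\nabla u)\,dx\le\Fb(v,U)\le\liminf_nF(u_n,A)+C|U\setminus E| .
\]
Let $U$ shrink to $E$. By \eqref{f:lusin}, $|A'\setminus E|$ can be made arbitrarily small. Letting then $A'\uparrow A$, we obtain \eqref{f:sob}.

Under (G), the opposite inequality follows from \eqref{f:main} and \eqref{f:chain}.
\end{proof}

\begin{theorem}[Necessary and sufficient condition]\label{t:serrin}
Let $f$ satisfy {\rm(H)}. The following are equivalent:
\begin{itemize}
\item[(a)] for every open set $A\subseteq\Omega$, the functional $F(\cdot,A)$ is lower semicontinuous on $W^{1,p}_\loc(A)$ with respect to the $L^1_\loc(A)$ convergence;
\item[(b)] $f\simeq\sup_kf_{P'_k}$ for some sequence $(P_k')$ of minorants of $F$.
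\end{itemize}
Both are implied by the following condition, and are equivalent to it if {\rm(G)} holds:
\begin{itemize}
\item[(c)] $f\simeq\sup_kf_{P'_k}$ for some sequence $(P_k')$ of $p$-admissible pairs.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). For $v\in C^1(\R^N)$ and every open $A\Subset\Omega$, Theorem~\ref{t:sob} gives
\[
F(v,A)=\Fb(v,A)=\int_A\fb(x,v,\nabla v)\,dx .
\]
Hence $f\simeq\fb$. This proves (b), and also (c) under (G).

Assume (b), and let $v\in C^1(\R^N)$. By \eqref{f:minor} and \eqref{f:cont}, we have $\mu_{P_k'}(v)^+(A)\le\Fb(v,A)$ for every open $A$. By Proposition~\ref{p:dens} and Theorem~\ref{t:sob}, $f_{P_k'}\le\fb$ along $v$. Thus $f\le\fb$ along $C^1$ functions, hence along Sobolev functions. By \eqref{f:sob}, $F(u,A)\le\Fb(u,A)$ for every $u\in W^{1,p}_\loc(A)$, which is (a).

Finally, if (c) holds, then $f_{P_k'}^+\le f$ along Sobolev functions. By \eqref{f:chain} each $P_k'$ is a minorant, so (b) holds.
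\end{proof}

\begin{remark}\label{r:shear}
Fields with $\Div_x\bb\in L^1_\loc$, as in \cite{DL,CD}, do not suffice for a characterization. Let $\Sigma\subset\R$ be closed, nowhere dense and $1$-periodic, with $|\Sigma\cap[0,1]|=\frac12$, and let $\beta(t):=\int_0^t\mathbf 1_\Sigma(s)\,ds$. Take $N=1$ and $f(x,t,\xi)=\mathbf 1_\Sigma(t-x)|\xi-1|$. Then $F(u,A)$ is the total variation of $\beta(u(x)-x)$ in $A$, so it is lower semicontinuous. On the other hand, if $a(x,t)+b(x,t)\xi\le f(x,t,\xi)$ for a.e.\ $(x,t)$ and all $\xi$, then $b=0$ a.e.\ on $\{t-x\notin\Sigma\}$. If $\partial_xb\in L^1_\loc$, this forces $b=0$ a.e.
\end{remark}

\section{The relaxed functional on $BV$}\label{s:BV}

In this section $p=1$. Let $u_{x,a,c,\nu}(y)$ equal $a$ if $(y-x)\cdot\nu>0$, and $c$ otherwise. With $c_{N-1}$ as in \eqref{f:kernel}, define the Borel function
\[
g(x,a,c,\nu):=\sup_k\ \limsup_{r\downarrow0}\ \frac r{c_{N-1}}
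\ps{\Div[\B_k(\cdot,u_{x,a,c,\nu})]}{\rho_{x,r}} .
\]

\begin{theorem}[Bulk and jump densities]\label{t:BV}
Let $f$ satisfy {\rm(H)} and {\rm(G)} with $p=1$. For every $u\in BV_\loc(\Omega)\cap L^\infty_\loc(\Omega)$ and every open set $A\subseteq\Omega$,
\[
\begin{split}
\Fb(u,A)={}&\int_A\fb(x,u,\nabla u)\,dx+\int_{J_u\cap A}g(x,u^+,u^-,\nu_u)\,d\HH\\
&+\int_A\sup_k\frac{d\mu_{P_k}(u)}{d|D^cu|}\,d|D^cu| .
\end{split}
\]
\end{theorem}

\begin{proof}
Smooth approximation and (G) give $\RR_u\le C(\LL^N+|Du|)$ locally. By Theorem~\ref{t:main}, the density of $\RR_u$ with respect to each of $\LL^N$, $|D^ju|$ and $|D^cu|$ is the supremum of the corresponding densities of the $\mu_{P_k}(u)$. We compute the first two by \eqref{f:kernel}. Since $\B_k$ is Lipschitz in $t$, for every $v\in L^1_\loc(\Omega)$ we have
\[
\big|\ps{\Div[\B_k(\cdot,u)]-\Div[\B_k(\cdot,v)]}{\rho_{x,r}}\big|
\le\frac{C_k}{r^{N+1}}\int_{B_r(x)}|u-v|\,dy .
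\]

For $\LL^N$-a.e.\ $x$, the last integral is $o(r^{N+1})$ with $v(y)=u(x)+\nabla u(x)\cdot(y-x)$ (see \cite[Theorem~3.83]{AFP}). So the Lebesgue density of $\mu_{P_k}(u)$ is $f_{P_k}(x,u,\nabla u)$.

For $x\in J_u$, the integral is $o(r^N)$ with $v=u_{x,u^+,u^-,\nu_u}$. Moreover, for $\HH$-a.e.\ $x\in J_u$ we have $|D^ju|(B_r(x))/(\omega_{N-1}r^{N-1})\to|u^+-u^-|(x)$. The term $G_k(\cdot,u)\LL^N$ does not charge $J_u$. The Besicovitch theorem and \eqref{f:kernel} with $d=N-1$ now give the jump term.
\end{proof}

In the classical formulas the last term has the form $\int_Ah(x,\widetilde u,\nu_u)\,d|D^cu|$, where $h$ is a suitable representative of a recession function. In general no such $h$ exists.

\begin{theorem}[Nonexistence of a Cantor density]\label{t:ex}
Let $\Omega=\R$. There is $f\in C^\infty(\R^3)$, strictly convex in $\xi$, with
\[
\sqrt{1+\xi^2}\le f(x,t,\xi)\le2\sqrt{1+\xi^2},
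\]
and with the following property. There is no Borel function $h\colon\R^2\to[0,\infty]$ such that the singular part of $\RR_u$ equals $h(x,u)|D^cu|$ for every bounded, continuous, nondecreasing $u$.
\end{theorem}

\begin{proof}
Let $K\subset[0,1]$ be the Cantor set and $w\colon\R\to[0,1]$ the Cantor function. Let $\Sigma$ and $\beta$ be as in Remark~\ref{r:shear}. In $(\R\setminus K)\times\R$, the sets
\[
E_1:=\{t-w(x)\in\Sigma\},\qquad E_0:=\{\dist(t-w(x),\Sigma)\ge\dist(x,K)\}
\]
are relatively closed and disjoint. Choose:
\begin{itemize}
\item a smooth $c\colon(\R\setminus K)\times\R\to[0,1]$, equal to $1$ on $E_1$ and to $0$ on $E_0$;
\item $\vartheta\in C^\infty(\R\setminus K)\cap L^1_\loc(\R)$, with $\vartheta\ge1$ and $\vartheta(x)\to\infty$ as $\dist(x,K)\to0$, which is possible because $|K|=0$;
\item a smooth convex $\eta$ with $\eta(s)=s^+$ for $|s|\ge1$, so that $s^+\le\eta(s)\le(s+1)^+$.
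\end{itemize}
Define
\[
f(x,t,\xi):=\sqrt{1+\xi^2}+c(x,t)\,\eta(\xi-\vartheta(x)),
\]
where the second term is $0$ for $x\in K$. This term vanishes near every point of $K\times\R^2$, so $f$ is smooth. The bounds and the strict convexity are clear. We claim that
\begin{equation}\label{f:ex}
\RR_{w+s}(K)\le1,\qquad\RR_{2w+s}(K)\ge\tfrac52\qquad\forall s\in\R .
\end{equation}

Let $A\supset K$ be bounded and open. Let $s\notin\Sigma$, and let $v_\eps$ be the mollification of $w+s$ at scale $\eps$. If $\dist(x,K)\ge\eps$, then $v_\eps'(x)=0$. If $0<\dist(x,K)<\eps$ and $\eps$ is small, then $(x,v_\eps(x))\in E_0$, because $v_\eps-w\to s$ uniformly. In both cases the second term of $f$ vanishes along $v_\eps$. Hence $\Fb(w+s,A)\le|A|+1$. By the lower semicontinuity of $\Fb$, this holds for every $s$. Letting $A$ shrink to $K$, we get the first inequality in \eqref{f:ex}.

For the second, let $v\in W^{1,1}_\loc(A)$. Since $w$ is nondecreasing and $\beta$ is nondecreasing and $1$-Lipschitz, we have $D[\beta(v-w)]\le|v'|\LL^1$. So this measure is nonpositive on $K$. Outside $K$, where $w$ is locally constant, it equals $\mathbf 1_\Sigma(v-w)v'\LL^1$. Set $B(x,t):=t+\beta(t-w(x))$. Since $f\ge\xi+\mathbf 1_\Sigma(t-w(x))\,\xi-\vartheta(x)$ for $x\notin K$, we obtain
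\[
D[B(\cdot,v)]\le\big(f(x,v,v')+\vartheta\big)\LL^1 .
\]
Take $\varphi\in C_c^\infty(A;[0,1])$ equal to $1$ on $K$. As $B$ is Lipschitz in $t$, it follows that
\[
\ps{D[B(\cdot,u)]}\varphi\le\Fb(u,A)+\int_A\vartheta\,dx\qquad\forall u\in L^1_\loc(A).
\]
For $u=2w+s$, the function $B(\cdot,u)=2w+s+\beta(w+s)$ is nondecreasing and locally constant outside $K$. Its total increment is $2+\frac12$, so the left-hand side equals $\frac52$. Letting $A$ shrink to $K$ proves the claim.

Suppose now that $h$ exists. Integrating \eqref{f:ex} in $s$ and using $0\le w\le1$, for every $S>0$ we find
\[
\frac54S\le\int_K\int_0^Sh(x,2w(x)+s)\,ds\,d|Dw|
\le\int_K\int_0^{S+1}h(x,w(x)+s)\,ds\,d|Dw|\le S+1 .
\]
This is false for $S>4$.
\end{proof}

\end{document}
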